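\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\PRev}{\mathsf{PRev}}
\newcommand{\ItemRev}{\mathsf{ItemRev}}
\newcommand{\FeeRev}{\mathsf{FeeRev}}
\newcommand{\Core}{\textsc{Core}}
\newcommand{\SP}{\textsc{SP}}
\newcommand{\Res}{\textsc{ResSP}}
\newcommand{\Fee}{\textsc{FeeSP}}
\newcommand{\Ghost}{\textsc{GhostSP}}

\title{Simultaneous Second-Price Auctions Earn a Constant Fraction\\ of Optimal Revenue from Subadditive Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

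\begin{document}
\maketitle

\begin{abstract}
We show that selling each item in its own second-price auction, with entry fees and reserve prices, earns a constant fraction of the optimal Bayesian revenue when valuations are subadditive over independent items. This answers a question of Cai, Chen and Wu, who proved such a guarantee for first-price and all-pay auctions and left the second-price case open, even for XOS bidders.

We give two versions of the result. In the first, the seller either posts personalized reserves, or posts fixed entry fees and draws a secret vector of reserves. All parameters depend only on the prior, and the revenue is at least $1/250$ of the optimum in \emph{every} Bayes--Nash equilibrium, with no restriction on overbidding. The second version has no secret reserves. It uses the two mechanisms of Cai, Chen and Wu unchanged and applies to every no-overbidding equilibrium. The proofs build on the interim-utility, ghost-bidder and type-loss ideas of Daskalakis et al. They also show that secret reserves give second-price item auctions a constant welfare guarantee for subadditive bidders, again with overbidding allowed.
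\end{abstract}

\section{Introduction}

The second-price auction is the textbook way to sell one item, and running one such auction per item is the most direct way to sell many. For additive bidders this preserves truthfulness. When items are substitutes it does not, and a feature of the second-price rule becomes troublesome: a high bid costs nothing unless someone contests it. One bidder can drive the others away and pay almost nothing. Welfare analyses usually exclude this by assuming that nobody overbids. For XOS or subadditive bidders, no constant-factor revenue guarantee was known, with or without that assumption.

A long line of work approximates the optimal multi-item revenue by combining item prices with entry fees \cite{BILW,Yao,CDW,CM,CZ,DKL}. Daskalakis, Fishelson, Lucier, Syrgkanis and Velusamy \cite{DFLSV} brought non-truthful auctions into this theory. For additive bidders, they showed that a fixed entry fee can capture the \emph{interim} utility that a bidder expects from simultaneous first-price, second-price or all-pay auctions. Cai, Chen and Wu \cite{CCW} extended the first-price and all-pay results to subadditive bidders. Their proof rests on a property called $c$-efficiency, and they showed that second-price auctions can violate it even at a no-overbidding equilibrium. They asked whether some variant of the simultaneous second-price auction is approximately revenue-optimal. Their table of results marks this as unknown for both XOS and subadditive bidders.

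We answer the question affirmatively, in two ways.

Our main result (Theorem~\ref{thm:main}) makes no behavioral assumption beyond equilibrium. The seller uses one of two second-price auctions. One has personalized reserves. The other has a fixed entry fee for each bidder and a secret random reserve on each item, which acts as the bid of a ghost. Together they give a $250$-approximation in every Bayes--Nash equilibrium. The fees depend only on the prior, whereas the fees in \cite{DFLSV,CCW} are tailored to one equilibrium. For XOS bidders the secret reserves can be replaced by public, deterministic ones (Proposition~\ref{prop:xos}).

Our second result (Theorem~\ref{thm:nob}) concerns exactly the two mechanisms of \cite{CCW}, run with the second-price rule. We show that their form of guarantee holds at every no-overbidding equilibrium, despite the failure of $c$-efficiency. If overbidding is allowed, these two mechanisms have equilibria that lose a factor $\Omega(\log m)$ on $m$ items, whatever their parameters (Proposition~\ref{prop:lb}).

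The secret reserves also help with welfare. For subadditive valuations that are independent across bidders, they guarantee $1/16$ of the optimal welfare in every equilibrium, up to an arbitrarily small additive error (Corollary~\ref{cor:welfare}).

Our results are existential: we give no efficient algorithm for the fees or the reserves. The seller must be able to commit to the distribution of the secret reserves, and the entry-fee auctions are individually rational only in the interim sense. We have not optimized the constants.

\subsection{Our Techniques: Ghost Reserves and Type-Loss Trade-Offs}

We follow the plan of \cite{DFLSV}. A bidder's contribution to the revenue benchmark is split into her interim utility, which an entry fee collects, and the part that she loses to competitors. Their \emph{type-loss trade-off} charges the second part to the revenue of a \emph{different} mechanism, a posted price. In contrast, $c$-efficiency charges it to the revenue of the auction itself. Under the second-price rule the bids that block a bidder need not be paid, so we return to the earlier idea.

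A subadditive bidder can secure a constant fraction of a bundle's value by bidding independent samples of the competition she faces \cite{FFGL}. We arrange for this to cost only the \emph{minimum of two independent copies} of the highest bid on each item. That can be far less than the expected highest bid, and we have two ways to pay for it.

The first is to let a ghost supply one of the copies. If the secret reserve is distributed like the highest bid, the seller collects at least half of the expected minimum. She does not know which equilibrium will be played, so we choose the reserve distribution by a fixed-point argument against the \emph{worst} vector of bids. The resulting inequality holds for all strategy profiles at once.

The second way applies when nobody overbids. Small winning bids are then covered by the winners' own interim utilities and payments. Large winning bids certify large values, and the minimum of two copies of a large value is covered by a posted price. The boundary between small and large must depend on the equilibrium allocation as well as on the optimal mechanism.

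\subsection{Related Work}

Constant approximations to the optimal revenue are known for additive bidders \cite{BILW,Yao,CDW}, matroid-rank bidders \cite{CM}, one subadditive bidder \cite{RW} and XOS bidders \cite{CZ}. For many subadditive bidders, sequential item prices with entry fees give an $O(\log\log m)$-approximation \cite{DKL}, and simultaneous first-price or all-pay auctions give a constant \cite{CCW}. Our benchmark follows the decomposition of Cai and Zhao \cite{CZ} as refined in \cite{CCW}. We include a direct proof because we need more freedom in choosing its thresholds. The use of concentration to set entry fees for subadditive bidders comes from \cite{RW,CZ}.

Under no-overbidding assumptions, the Bayesian price of anarchy of simultaneous second-price auctions is at most $2$ for XOS bidders \cite{CKS} and at most $4$ for subadditive bidders \cite{FFGL}. We borrow from \cite{FFGL} both the sampling deviation and a way to trim it so that it does not overbid.

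Correa and Cristi \cite{CC} combined independent copies of a random price vector with Kakutani's theorem to prove a constant prophet inequality for subadditive valuations. Recent work gives efficient and single-sample versions \cite{MNPSSS,CD}. Our Ghost Lemma adapts the argument of \cite{CC}. The difference is that we do not control the bids, so the fixed point is taken against an adversary.

\section{Preliminaries and Notation}

There are $n$ bidders with quasi-linear utilities and $m$ items. Bidder $i$ has a type $t_i=(t_{i1},\dots,t_{im})$. The coordinates $t_{ij}$ are mutually independent, with arbitrary distributions on standard Borel spaces. Valuations are \emph{subadditive over independent items} \cite{RW}: the function $v_i(t_i,\cdot)$ is monotone and subadditive, $v_i(t_i,\emptyset)=0$, and $v_i(t_i,S)$ depends only on $(t_{ij})_{j\in S}$. We write $V_{ij}=v_i(t_i,\{j\})$ and assume $V_{ij}\le H$ for some finite $H$. Let $\OPT$ be the supremum revenue of randomized, Bayesian incentive compatible (BIC), interim individually rational mechanisms.

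For a matrix $r$ of positive prices, let $E_{ij}$ be the event that $V_{ij}>r_{ij}$, that $V_{i\ell}<r_{i\ell}$ for all $\ell\ne j$, and that $V_{kj}<r_{kj}$ for all $k\ne i$. Define
\[
L(r)=\sum_{i,j}r_{ij}\Pr[E_{ij}],\qquad \PRev=\sup_r L(r).
\]
If $\PRev=0$ then all values vanish almost surely, so we assume $\PRev>0$. We fix a matrix $r^*$ with $L(r^*)\ge0.999\,\PRev$, and a number $\eps>0$ such that $H/\eps$ is an integer and $m\eps\le\PRev/100$.

In the simultaneous second-price auction $\SP$, each bidder submits for each item either an abstention $\bot$ or a bid from a set $\mathcal B\subseteq[0,\infty)$. The highest bid wins, with ties broken by a fixed order on bidders. The winner pays the highest competing bid, or $0$ if there is none. We require only that $\mathcal B$ is a Borel set containing $0,\eps,2\eps,\dots,H+\eps$. It may be all of $[0,\infty)$.

Strategies may be mixed. In a \emph{Bayes--Nash equilibrium} (BNE), almost every type plays a best response. We write $\Rev^s(A)$ for the expected revenue of auction $A$ under the strategy profile $s$.

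A bid vector $b$ \emph{does not overbid} a valuation $f$ if $\sum_{j\in S}b_j\le f(S)$ for all $S$, counting $\bot$ as $0$. In a \emph{no-overbidding equilibrium}, bidders use only bids that do not overbid their valuations, and no type gains by switching to another such bid. This covers both the BNE in which nobody overbids and the equilibria of the game in which overbidding is forbidden.

When $\mathcal B$ is finite, each auction below has equilibria of both kinds. Indeed, types are independent, actions are finite and payoffs are bounded, so the existence theorem of Milgrom and Weber \cite{MW} applies. For the second kind, assign overbidding a large negative payoff.

\section{Revenue Approximation via Second-Price Item Auctions}

\subsection{Mechanisms with Reserves and Entry Fees}

The first two mechanisms are those of \cite{CCW}, with the second-price rule. The second of them is essentially the random-fee auction of \cite{DFLSV}.

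\begin{mechanism}[$\Res(r)$]
Run $\SP$. If bidder $i$ wins item $j$, charge her the larger of $r_{ij}$ and the highest competing bid.
\end{mechanism}

\begin{mechanism}[$\Fee(e,\delta)$]
Each bidder $i$ submits a bid vector and accepts or declines a fee $e_i$. Run $\SP$ on all the bids. Each fee is waived independently with probability $\delta$. A bidder who accepted, or whose fee is waived, receives the items she won and pays their prices, together with her fee unless it is waived. Every other bidder receives and pays nothing.
\end{mechanism}

In the third mechanism, a bidder who declines the fee takes no further part. The only ghost is the seller's reserve.

\begin{mechanism}[$\Ghost(G,e)$]
The seller announces fees $e_i$ and a distribution $G$ over price vectors, and secretly draws $g\sim G$. Simultaneously, each bidder either stays out or pays $e_i$ and submits a bid vector. Item $j$ goes to its highest bidder if her bid is at least $g_j$. She pays the larger of $g_j$ and the highest competing bid.
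\end{mechanism}

\subsection{Main Theorems}

\begin{theorem}[Every equilibrium]\label{thm:main}
There are fees $e$ and a finitely supported distribution $G$ such that, for every BNE $s$ of $\Ghost(G,e)$ and every BNE $s'$ of $\Res(r^*)$,
\[
\OPT\le 96\,\Rev^s(\Ghost(G,e))+154\,\Rev^{s'}(\Res(r^*)).
\]
\end{theorem}

A seller who publicly chooses the first auction with probability $96/250$, and the second otherwise, therefore earns at least $\OPT/250$ in every equilibrium.

For an equilibrium $s$ of $\SP$, let $u_i^s(t_i)$ be the interim utility of bidder $i$. Let $s^e$ be the profile of $\Fee(e,\delta)$ in which bidders bid according to $s$, and bidder $i$ accepts her fee exactly when $u_i^s(t_i)\ge e_i$.

\begin{theorem}[No secret reserves]\label{thm:nob}
Let $s$ be any no-overbidding equilibrium of $\SP$ and let $\delta\in[0,1)$. There are fees $e$ such that $s^e$ is a no-overbidding equilibrium of $\Fee(e,\delta)$, and a BNE if $s$ is one, and
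\[
\OPT\le\frac{69}{1-\delta}\,\Rev^{s^e}(\Fee(e,\delta))+451\,\Rev^{s'}(\Res(r^*))
\]
for every BNE or no-overbidding equilibrium $s'$ of $\Res(r^*)$.
\end{theorem}

\subsection{Proof Outline}\label{sec:outline}

Both theorems use the four statements below, which are proved in Sections~\ref{sec:bench} and~\ref{sec:lemmas}. The first shows that personalized reserves are enough to collect $\PRev$.

\begin{lemma}[Reserve Lemma]\label{lem:reserve}
Every BNE and every no-overbidding equilibrium of $\Res(r)$ has revenue at least $L(r)$.
\end{lemma}

Next we separate out the large values.

\begin{lemma}[Threshold Lemma]\label{lem:thr}
Let $\rho_{ij}\ge0$ satisfy $\sum_i\rho_{ij}\le1/2$ for every $j$. There are nonnegative numbers $\tau_i,\beta_{ij},R_{ij}$ and events $T_{ij}$, each determined by $t_{ij}$ and its own independent auxiliary coin, with the following properties. Here $R=\sum_{i,j}R_{ij}$.
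\begin{enumerate}
\item[(a)] $R\le4.004\,\PRev$ and $\sum_i\tau_i\le2R$.
\item[(b)] If $V_{ij}>\tau_i$ and $T_{ij}$ fails, then $V_{ij}\le\beta_{ij}$. Moreover, $\rho_{ij}\beta_{ij}\le R_{ij}$.
\item[(c)] $\Pr[T_{ij}]\le\rho_{ij}$, $\sum_j\Pr[T_{ij}]\le1/2$, and $z\Pr[T_{ij},\,V_{ij}\ge z]\le R_{ij}$ for all $z>0$.
\end{enumerate}
\end{lemma}

Call item $j$ \emph{light} for bidder $i$ if $V_{ij}\le\tau_i$, and a \emph{tail} item if $T_{ij}$ holds. The \emph{core valuation} counts only light items:
\[
\hat v_i(t_i,S)=v_i(t_i,\{j\in S:V_{ij}\le\tau_i\}).
\]
It is again subadditive over independent items, and it is at most $v_i$.

Fix a BIC, interim individually rational mechanism $M$ with revenue at least $\OPT-\PRev/100$. Let $X_i(t_i)$ be the random bundle that $M$ gives to bidder $i$ with type $t_i$. The randomness is over $M$'s coins and the other bidders' types. Let $q_{ij}=\Pr[j\in X_i(t_i)]$, averaged also over $t_i$, so that $\sum_iq_{ij}\le1$. Put
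\[
C_i=\E\big[\hat v_i(t_i,X_i(t_i))\big],\qquad \Core=\sum_iC_i.
\]

\begin{theorem}[Benchmark]\label{thm:bench}
If the thresholds come from Lemma~\ref{lem:thr} and $q_{ij}\le a\rho_{ij}$ for all $i,j$, then
\[
\OPT\le2\,\Core+(2.39+2a)R+\PRev/100.
\]
\end{theorem}

It remains to collect $\Core$. Fix the strategies of bidder $i$'s opponents in $\SP$ or $\Ghost$. Her \emph{core utility} is
\begin{equation}\label{eq:W}
W_i(t_i)=\sup_b\ \E\big[\hat v_i(t_i,\text{items won with }b)-\text{their prices}\big].
\end{equation}
No entry fee is included. In Section~\ref{sec:ghost} the supremum is over all bid vectors. In Section~\ref{sec:nob} it is over those that do not overbid $\hat v_i(t_i,\cdot)$. We write $\mu_i=\E[W_i(t_i)]$.

\begin{lemma}[Fee Lemma]\label{lem:fee}
In either case, if $\Pr[W_i(t_i)\le e_i]\ge1/2$, then $\mu_i\le2e_i+2\tau_i$.
\end{lemma}

Thus entry fees can collect a constant fraction of $\sum_i\mu_i$, up to a loss of $O(R)$. The next two sections show that $\sum_i\mu_i$, together with revenue from other sources, covers a constant fraction of $\Core$.

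\section{Approximately Optimal Revenue in Every Equilibrium}\label{sec:ghost}

For a strategy profile of $\Ghost(G,e)$, let $\ItemRev$ and $\FeeRev$ be the expected revenue from item prices and from fees. The next lemma assumes neither equilibrium nor independence across items, and it holds for every $\eps$ with $H/\eps$ an integer.

\begin{lemma}[Ghost Lemma]\label{lem:ghost}
Let the types be independent across bidders. Let $f_i(t_i,\cdot)$ be monotone subadditive valuations with $f_i(t_i,\emptyset)=0$ and single-item values at most $H$. Let $X_i(t_i)$ be random bundles with $\sum_i\Pr[j\in X_i(t_i)]\le1$ for every $j$. Define $C_i$ and $\mu_i$ as above, with $f_i$ in place of $\hat v_i$. There is a distribution $G$ on $\{0,\eps,\dots,H\}^m$ such that, for all fees $e$ and every strategy profile of $\Ghost(G,e)$,
\begin{equation}\label{eq:ghost}
\sum_i\min\{\mu_i,C_i\}+8\,\ItemRev\ \ge\ \frac12\sum_iC_i-m\eps.
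\end{equation}
\end{lemma}

We first derive its consequences.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:thr} with $\rho_{ij}=q_{ij}/2$. Take $G$ from Lemma~\ref{lem:ghost} with $f_i=\hat v_i$, and set $e_i=C_i/8$. These choices depend only on the prior.

Fix any BNE $s$ and write $\Rev^s=\FeeRev+\ItemRev$. Let $I$ be the set of bidders with $\Pr[W_i(t_i)>e_i]\ge1/2$. A type with $W_i(t_i)>e_i$ strictly prefers entering to staying out, because $v_i\ge\hat v_i$. Hence
\[
\FeeRev\ge\sum_{i\in I}\frac{e_i}{2}=\frac1{16}\sum_{i\in I}C_i.
\]
For $i\notin I$, Lemma~\ref{lem:fee} gives $\mu_i\le C_i/4+2\tau_i$. Therefore
\[
\sum_i\min\{\mu_i,C_i\}\le\frac14\Core+\frac34\sum_{i\in I}C_i+2\sum_i\tau_i\le\frac14\Core+12\,\FeeRev+4R.
\]
Combining this with \eqref{eq:ghost} gives $\Core\le48\,\Rev^s+16R+4m\eps$. Theorem~\ref{thm:bench} with $a=2$ now yields
\[
\OPT\le96\,\Rev^s+38.39R+8m\eps+\PRev/100\le96\,\Rev^s+153.81\,\PRev.
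\]
Finally, $153.81\,\PRev\le154\,L(r^*)$, and Lemma~\ref{lem:reserve} completes the proof.
\end{proof}

\begin{corollary}[Welfare with overbidding allowed]\label{cor:welfare}
Suppose that valuations are monotone, subadditive and independent across bidders, with single-item values at most $H$. Let $W^*$ be the expected optimal welfare. There is a distribution $G$ such that every BNE of $\Ghost(G,0)$ has expected welfare at least $W^*/16-m\eps/8$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:ghost} with $f_i=v_i$ and with $X_i$ the interim bundles of a welfare-optimal allocation. In a BNE without fees, bidder $i$ has expected utility $\mu_i\ge0$. The welfare is $\sum_i\mu_i+\ItemRev$, which is at least one eighth of the left side of \eqref{eq:ghost}.
\end{proof}

For XOS valuations, the prices of Feldman, Gravin and Lucier \cite{FGL} can take the place of the ghost.

\begin{proposition}\label{prop:xos}
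If the valuations are XOS, then Theorem~\ref{thm:main} holds with $G$ concentrated on one vector $g$, provided the coordinates of $g$ are included in $\mathcal B$.
\end{proposition}

\begin{proof}
It suffices to prove \eqref{eq:ghost}. The core valuations are XOS. So for each realization of $(t_i,X_i)$ there are numbers $a_{ij}\ge0$, zero outside $X_i$, with $\sum_{j\in S}a_{ij}\le\hat v_i(t_i,S)$ for all $S$ and equality for $S=X_i$. Set $g_j=\frac12\sum_i\E[a_{ij}]$. Given a strategy profile, let $\pi_j$ be the probability that item $j$ is sold.

Bidder $i$ can sample $X_i$ and bid $g_j$ on each $j\in X_i$ with $a_{ij}\ge g_j$. She wins each such item with probability at least $1-\pi_j$, and then pays $g_j$. Hence
\[
\min\{\mu_i,C_i\}\ge\sum_j(1-\pi_j)\,\E\big[(a_{ij}-g_j)^+\one\{j\in X_i\}\big].
\]
Since $\sum_iq_{ij}\le1$, the sum over $i$ is at least $\sum_j(1-\pi_j)g_j$. Also $\ItemRev\ge\sum_j\pi_jg_j$ and $\sum_jg_j=\Core/2$.
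\end{proof}

\subsection{Proof of Lemma~\ref{lem:ghost}: The Ghost Lemma}

Let $\Gamma=\{0,\eps,\dots,H\}^m$. Given a distribution $G$ on $\Gamma$ and a vector $b\in\Gamma$, draw $g,g',g''$ from $G$, independently of one another and of $(t_i,X_i)$. Put
\[
z_j=\max\{g_j,b_j\},\qquad y_j=\max\{g'_j,g''_j\},\qquad c_j=\min\{y_j,z_j\}.
\]
One should think of $z$ as the prices a bidder faces and of $y$ as her bids. Define
\begin{align*}
\Phi_i(G,b)&=\E\Big[f_i\big(t_i,\{j\in X_i:z_j\le y_j\}\big)-\sum_{j\in X_i}(c_j+\eps)\Big],\\
\Lambda(G,b)&=\sum_j\E\big[g_j\one\{g_j\le b_j\}\big],\\
\Psi(G,b)&=\sum_i\Phi_i(G,b)+8\Lambda(G,b).
\end{align*}

\paragraph{Step 1: bids distributed like the ghost.}
We claim that for every $G$,
\begin{equation}\label{eq:sym}
\E_{b\sim G}[\Psi(G,b)]\ge\frac12\sum_iC_i-m\eps.
\end{equation}
When $b\sim G$, the vectors $y$ and $z$ are independent and identically distributed. The sets $\{j\in X_i:z_j\le y_j\}$ and $\{j\in X_i:y_j\le z_j\}$ then have the same distribution given $(t_i,X_i)$, and together they cover $X_i$. By subadditivity, the first term of $\Phi_i$ has expectation at least $C_i/2$.

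Next, $c_j$ is the largest of the four minima obtained by pairing one of $g_j,b_j$ with one of $g'_j,g''_j$. Each minimum is distributed as $\min\{g_j,b_j\}$. By symmetry,
\[
\E[c_j]\le4\,\E[\min\{g_j,b_j\}]\le8\,\E\big[g_j\one\{g_j\le b_j\}\big].
\]
Since $\sum_i\Pr[j\in X_i]\le1$, the subtracted terms total at most $8\,\E[\Lambda(G,b)]+m\eps$ in expectation. This proves \eqref{eq:sym}.

\paragraph{Step 2: a ghost distributed like the worst bids.}
Map each $G$ to the set of distributions supported on the minimizers of $\Psi(G,\cdot)$ over $\Gamma$. These sets are nonempty and convex. The map has a closed graph, because $\Psi(G,b)$ is a polynomial in the probabilities of $G$. By Kakutani's theorem it has a fixed point, which we take as our $G$. Then $\min_b\Psi(G,b)=\E_{b\sim G}[\Psi(G,b)]$, and so
\begin{equation}\label{eq:all}
\Psi(G,b)\ge\frac12\sum_iC_i-m\eps\qquad\text{for every }b\in\Gamma.
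\end{equation}

\paragraph{Step 3: from $\Psi$ to utilities and revenue.}
Fix any strategy profile. Let $h_j$ be the highest bid on item $j$ among the entrants, or $0$ if there is none. Let $b_j=\min\{H,\eps\lfloor h_j/\eps\rfloor\}$. The random vector $b\in\Gamma$ is independent of the secret reserve $g$. If $0<g_j\le b_j$, then item $j$ is sold for at least $g_j$. Hence $\ItemRev\ge\E[\Lambda(G,b)]$.

Clearly $\Phi_i(G,b)\le C_i$. We show that also $\E[\Phi_i(G,b)]\le\mu_i$. Let bidder $i$ with type $t_i$ sample $X_i$, $g'$ and $g''$ privately. She bids $y_j+\eps$ on each $j\in X_i$ and abstains elsewhere. For the analysis, generate $h$ from her opponents' actual actions and an independent draw of her own type and action. Then $b$ has the distribution above and is independent of her actual type and samples. Every opposing bid on $j$ is at most $h_j$. For $j\in X_i$ we have two facts.
\begin{itemize}
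\item \emph{If she wins $j$, she pays at most $c_j+\eps$.} She never pays more than $y_j+\eps$. If $b_j=H$, then $c_j=y_j$. If $b_j<H$, then $h_j<b_j+\eps$, so the price is also at most $z_j+\eps$.
\item \emph{If $z_j\le y_j$ and she does not win $j$, then $c_j=H$.} Indeed, if $b_j<H$, her bid exceeds both $g_j$ and $h_j$, and she wins. So $b_j=H$, which forces $y_j=z_j=H$.
\end{itemize}
By subadditivity, each item of the second kind lowers her value by at most $H=c_j$, and she pays nothing for it. Her realized value minus her payments is therefore at least the expression inside the expectation defining $\Phi_i$. This proves $\E[\Phi_i(G,b)]\le\mu_i$.

Taking the expectation of \eqref{eq:all} over $b$ gives \eqref{eq:ghost}. \qed

\section{Approximately Optimal Revenue without Secret Reserves}\label{sec:nob}

Fix a no-overbidding equilibrium $s$ of $\SP$. Let $q'_{ij}$ be the probability that bidder $i$ wins item $j$ under $s$. Apply Lemma~\ref{lem:thr} with
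\[
\rho_{ij}=(q_{ij}+q'_{ij})/4.
\]
In this section the supremum in \eqref{eq:W} is over bids that do not overbid $\hat v_i(t_i,\cdot)$. Such bids do not overbid $v_i(t_i,\cdot)$ either, so $u_i^s(t_i)\ge W_i(t_i)$.

Let $h$ be the vector of highest bids under $s$, with $h_j=0$ if nobody bids on $j$. Let $h',h''$ be independent copies of $h$, and define
\[
\textsc{Loss}=\sum_j\E[\min\{h'_j,h''_j\}].
\]
The first lemma says that $\textsc{Loss}$ accounts for what the bidders lose to competition. The second is our counterpart of the type-loss trade-off of \cite{DFLSV}.

\begin{lemma}\label{lem:dev}
$\Core/3\le\sum_i\mu_i+\textsc{Loss}+m\eps$.
\end{lemma}

\begin{lemma}[Type-loss trade-off]\label{lem:loss}
$\textsc{Loss}\le\frac32\big(\sum_i\mu_i+\Rev^s(\SP)\big)+7R$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:nob}]
In $\Fee(e,\delta)$ all bids stay in the auction. Suppose the opponents bid according to $s$, and consider a bid that would give interim utility $U$ in $\SP$. It gives $\delta U$ if the fee is declined and $U-(1-\delta)e_i$ if it is accepted. Both are nondecreasing in $U$, and accepting is weakly better exactly when $U\ge e_i$. So for every $e$, the profile $s^e$ is an equilibrium of the same kind as $s$.

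Let $e_i$ be a median of $W_i(t_i)$ and put $F=\frac12\sum_ie_i$. Bidder $i$ accepts with probability at least $1/2$, so these fees earn at least $(1-\delta)F$. Zero fees earn $\Rev^s(\SP)$. Lemmas~\ref{lem:fee} and~\ref{lem:thr}(a) give $\sum_i\mu_i\le4F+4R$. By Lemmas~\ref{lem:dev} and~\ref{lem:loss},
\[
\frac{\Core}{3}\le\frac52\sum_i\mu_i+\frac32\Rev^s(\SP)+7R+m\eps\le10F+\frac32\Rev^s(\SP)+17R+m\eps.
\]
Theorem~\ref{thm:bench} with $a=4$ yields
\begin{align*}
\OPT&\le60F+9\,\Rev^s(\SP)+112.39R+6m\eps+\PRev/100\\
&\le60F+9\,\Rev^s(\SP)+451\,L(r^*).
\end{align*}
Use the better of the two fee vectors, and apply Lemma~\ref{lem:reserve}.
\end{proof}

The assumption on overbidding cannot simply be deleted from Theorem~\ref{thm:nob}.

\begin{proposition}\label{prop:lb}
There are additive instances on which, for all $e$, $\delta$ and $r$, both $\Fee(e,\delta)$ and $\Res(r)$ have a BNE with revenue $O(\OPT/\log m)$.
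\end{proposition}

\begin{proof}
Let $k\ge256$, $H=\sqrt k$, $\lambda=1+\ln H$ and $n=\lceil\lambda\rceil$. Each bidder values only her own block of $k$ items, so $m=nk$ and $\lambda=\Theta(\log m)$. Her values for them are independent and lie in $[1,H]$, with $\Pr[V\ge z]=1/z$ on that interval. Each has mean $\lambda$ and variance at most $2H$. By Chebyshev's inequality, a block sells at price $k\lambda/2$ with probability at least $1-8/\sqrt k\ge1/2$. Hence $\OPT\ge nk\lambda/4$.

In $\Fee(e,\delta)$, let bidder $1$ bid $H$ on every item and accept her fee when her total value covers it. Let everyone else abstain and decline. This is a BNE, with revenue at most $k\lambda\le nk$. In $\Res(r)$, let each bidder bid $0$ on those of her own items whose value meets her reserve, and abstain elsewhere. This is a BNE, with revenue at most $1$ per item.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dev}}

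Fix bidder $i$ and type $t_i$, and write $f=\hat v_i(t_i,\cdot)$. She privately samples $S=X_i(t_i)$ and the two vectors $h',h''$. For $j\in S$, let $y_j$ be the smallest multiple of $\eps$ strictly above $\min\{h'_j,h''_j\}$. Nobody overbids under $s$, so $y_j\le H+\eps$ and $y_j\in\mathcal B$. Write $y(U)=\sum_{j\in U}y_j$.

Following \cite{FFGL}, choose an inclusion-maximal $Y\subseteq S$ with $y(Y)\ge f(Y)$. One exists because the empty set satisfies the inequality. She bids $y_j$ on $S\setminus Y$ and abstains elsewhere. This does not overbid $f$: if some nonempty $U\subseteq S\setminus Y$ had $y(U)>f(U)$, then subadditivity would give $y(Y\cup U)\ge f(Y\cup U)$, contradicting maximality.

Generate $h$ from her opponents' actual bids and an independent draw of her own equilibrium bid. Let
\[
Q=\{j\in S:h_j\le\min\{h'_j,h''_j\}\}.
\]
She wins all of $Q\setminus Y$ and pays at most $y(S\setminus Y)$. Her core value minus her payments is thus at least
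\[
f(Q\setminus Y)-y(S\setminus Y)\ \ge\ f(Q)-f(Y)-y(S\setminus Y)\ \ge\ f(Q)-y(S).
\]
The vectors $h,h',h''$ are independent and identically distributed. On each item, at least one of the three attains the minimum. So $S$ is covered by three sets distributed like $Q$, and $\E[f(Q)\mid S]\ge f(S)/3$. Averaging over $S$ and $t_i$ gives
\[
\mu_i\ge\frac{C_i}{3}-\sum_jq_{ij}\big(\E[\min\{h'_j,h''_j\}]+\eps\big).
\]
Sum over $i$ and use $\sum_iq_{ij}\le1$. \qed

\subsection{Proof of Lemma~\ref{lem:loss}: The Type-Loss Trade-Off}

Fix an item $j$ and let $R^j=\sum_kR_{kj}$. For $z>0$, write $\sigma(z)=\Pr[h_j>z]=\sigma_0(z)+\sigma_1(z)$. Here $\sigma_1(z)$ is the probability that $h_j>z$ and $j$ is a tail item for its winner.

\paragraph{Winning bids on tail items.}
The winner $k$ bids at most $V_{kj}$. By Lemma~\ref{lem:thr}(c),
\[
\sigma_1(z)\le\sum_k\Pr[T_{kj},\,V_{kj}>z]\le\min\{1/2,\,R^j/z\}.
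\]
This bound has an infinite integral, but its square does not. Much as in the Root Lemma of \cite{DFLSV},
\[
\int_0^\infty\sigma_1(z)^2\,dz\le\int_0^{2R^j}\frac{dz}{4}+\int_{2R^j}^\infty\frac{(R^j)^2}{z^2}\,dz=R^j.
\]
Since $\sigma^2=\sigma_0(\sigma+\sigma_1)+\sigma_1^2\le\frac32\sigma_0+\sigma_1^2$, we obtain
\begin{equation}\label{eq:split}
\E[\min\{h'_j,h''_j\}]=\int_0^\infty\sigma(z)^2\,dz\le\frac32\,\E\big[h_j\one\{j\text{ is not a tail item for its winner}\}\big]+R^j.
\end{equation}

\paragraph{Winning bids on light items.}
Let $b_k$ be bidder $k$'s equilibrium bid and $S_k$ the set of light items that she wins. No-overbidding gives $\sum_{j\in S_k}b_{kj}\le v_k(t_k,S_k)=\hat v_k(t_k,S_k)$. Now restrict $b_k$ to her light items. The restricted bid does not overbid $\hat v_k(t_k,\cdot)$, and it wins exactly $S_k$ at unchanged prices. Hence $\E[\hat v_k(t_k,S_k)]$ is at most $\mu_k$ plus her expected payment under $s$. Winning bids on light items therefore total at most $\sum_k\mu_k+\Rev^s(\SP)$ in expectation.

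\paragraph{The remaining winning bids.}
If $j$ is neither light nor a tail item for its winner $k$, then $h_j\le V_{kj}\le\beta_{kj}$ by Lemma~\ref{lem:thr}(b). In expectation, these bids total at most
\[
\sum_{k,j}q'_{kj}\beta_{kj}\le4\sum_{k,j}\rho_{kj}\beta_{kj}\le4R.
\]
This is where the thresholds must depend on the equilibrium. Summing \eqref{eq:split} over $j$ gives
\[
\textsc{Loss}\le\frac32\Big(\sum_k\mu_k+\Rev^s(\SP)+4R\Big)+R,
\]
as claimed. \qed

\section{Proof of Theorem~\ref{thm:bench}}\label{sec:bench}

Fix a bidder $i$ and drop her index, except in $C_i$ and $R_i=\sum_jR_{ij}$. Let $p(t)$ be her interim payment in $M$ and let $x_j(t)=\Pr[j\in X(t)]$. We show that
\begin{equation}\label{eq:goal}
\E[p(t)]\le2C_i+(2\ln2+1+2a)R_i.
\end{equation}
Summing over bidders then proves the theorem, because $2\ln2+1<2.39$.

\subsection{Decomposition of the Payment}

For each item $j$ and each $z\ge0$, define
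\[
w_j(z)=\max\Big\{0,\ \sup_{t'}\big(zx_j(t')-p(t')\big)\Big\},\qquad d_j(z)=w_j(2z)-2w_j(z)+w_j(0).
\]
Let $u(t)$ be the bidder's interim utility in $M$. Incentive compatibility, individual rationality and monotonicity give $u(t)\ge w_j(V_j)$. In particular $w_j$ is finite. It is also convex, nondecreasing and $1$-Lipschitz.

Let $o_j(t)=\E[v(t,X(t)\setminus\{j\})]$, with $t$ held fixed. Subadditivity gives $u(t)\le V_jx_j(t)+o_j(t)-p(t)$. The definition of $w_j$ gives $2V_jx_j(t)-p(t)\le w_j(2V_j)$. Together,
\[
2w_j(V_j)\le2V_jx_j(t)+2o_j(t)-2p(t)\le w_j(2V_j)+2o_j(t)-p(t).
\]
Since $w_j(0)\ge0$, for every item $j$ we have
\begin{equation}\label{eq:pay}
p(t)\le d_j(V_j)+2o_j(t).
\end{equation}
This is a form of the standard price-discounting argument used, for example, in \cite{RW}.

If the bidder has tail items, apply \eqref{eq:pay} to one of largest value, denoted $j^*$. If she has none, use $p(t)\le\E[v(t,X(t))]$. By Lemma~\ref{lem:thr}(b), every item is light, is a tail item, or has $V_j\le\beta_j$. Convexity gives $d_j\ge0$. So in both cases, subadditivity yields
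\[
\E[p(t)]\le\underbrace{\sum_j\E\big[d_j(V_j)\one_{T_j}\big]}_{\textsc{Single}}+2C_i+2\underbrace{\sum_jq_j\beta_j}_{\textsc{Middle}}+2\underbrace{\sum_k\E\big[V_k\one_{T_k}\one\{k\ne j^*\}\big]}_{\textsc{Tail}}.
\]

\subsection{Upper Bounding \textsc{Single}}

The function $d_j$ is continuous and $d_j(0)=0$. It is nondecreasing, because $w_j$ is convex. Let $\omega(z)=(w_j(z)-w_j(0))/z\in[0,1]$. Then $d_j(z)/z^2=2(\omega(2z)-\omega(z))/z$. For $0<A<B$,
\[
\int_A^B\frac{d_j(z)}{z^2}\,dz=2\int_B^{2B}\frac{\omega(z)}{z}\,dz-2\int_A^{2A}\frac{\omega(z)}{z}\,dz\le2\ln2.
\]
Let $\nu$ be the measure on $(0,\infty)$ with $\nu((0,z])=d_j(z)$. By Lemma~\ref{lem:thr}(c) and Tonelli's theorem,
\[
\E\big[d_j(V_j)\one_{T_j}\big]=\int\Pr[T_j,\,V_j\ge z]\,d\nu(z)\le R_{ij}\int\frac{d\nu(z)}{z}=R_{ij}\int_0^\infty\frac{d_j(z)}{z^2}\,dz.
\]
Hence $\textsc{Single}\le(2\ln2)R_i$.

\subsection{Upper Bounding \textsc{Middle} and \textsc{Tail}}

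By Lemma~\ref{lem:thr}(b), $\textsc{Middle}\le a\sum_j\rho_j\beta_j\le aR_i$.

If $k$ is a tail item other than $j^*$, then some other tail item $\ell$ has $V_\ell\ge V_k$. Condition on $T_k$ and on $V_k=z>0$. By independence across items and Lemma~\ref{lem:thr}(c), the conditional contribution of $k$ is at most
\[
z\sum_{\ell\ne k}\Pr[T_\ell,\,V_\ell\ge z]\le R_i.
\]
Therefore $\textsc{Tail}\le R_i\sum_k\Pr[T_k]\le R_i/2$. The three bounds give \eqref{eq:goal}. \qed

\section{Proofs of the Remaining Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:reserve}}

First, almost surely no bidder $k$ wins an item $j$ with $V_{kj}<r_{kj}$. Withdrawing such a bid leaves the other items unaffected. Whenever the bid would have won, withdrawing it saves at least $r_{kj}$ and loses at most $V_{kj}$ in value. So a best response wins such an item with probability zero.

Now fix $i$ and $j$. We claim that on $E_{ij}$, item $j$ is almost surely sold. This is clear if some opponent of $i$ bids on $j$ with probability one. Otherwise, consider a type of bidder $i$ with $V_{ij}>r_{ij}$ and $V_{i\ell}<r_{i\ell}$ for all $\ell\ne j$. If she bids $0$ on $j$ and abstains elsewhere, she wins with positive probability, and she pays exactly $r_{ij}$ when she wins. Her utility is then positive. If she abstains on $j$, her utility is at most $0$ by subadditivity. So she bids on $j$, and the item is sold.

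On $E_{ij}$, the first paragraph rules out every winner other than $i$. Hence bidder $i$ wins $j$ and pays at least $r_{ij}$. Summing over $i$ and $j$ gives revenue at least $L(r)$. Neither deviation introduces overbidding, so the proof covers both kinds of equilibrium. \qed

\subsection{Proof of Lemma~\ref{lem:thr}}

To remove atoms, let $\kappa=1.001$, draw independent coins $\xi_{ij}$ uniformly from $[1,\kappa]$, and set $Z_{ij}=V_{ij}/\xi_{ij}$. Then $Z_{ij}\le V_{ij}\le\kappa Z_{ij}$, and $Z_{ij}$ has no positive atom. The function $F_{ij}(z)=\Pr[Z_{ij}>z]$ is continuous on $[0,\infty)$ and vanishes for $z\ge H$. Define
\begin{align*}
\alpha_{ij}&=\min\{z\ge0:F_{ij}(z)\le\rho_{ij}\},\\
\theta_i&=\min\Big\{z\ge0:\sum_jF_{ij}(\max\{\alpha_{ij},z\})\le1/2\Big\},
\end{align*}
and let $\gamma_{ij}=\max\{\alpha_{ij},\theta_i\}$. Now set
\[
T_{ij}=\{Z_{ij}>\gamma_{ij}\},\quad \tau_i=\kappa\theta_i,\quad \beta_{ij}=\kappa\alpha_{ij}\one\{\alpha_{ij}>\theta_i\},\quad R_{ij}=\kappa\max_{z\ge\gamma_{ij}}zF_{ij}(z).
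\]

\emph{Part (c).} The first two claims follow from the definitions. For $z>0$, put $z'=\max\{\gamma_{ij},z/\kappa\}$. Then $z\Pr[T_{ij},\,V_{ij}\ge z]\le\kappa z'F_{ij}(z')\le R_{ij}$.

\emph{Part (b).} If $V_{ij}>\tau_i$ and $T_{ij}$ fails, then $\theta_i<Z_{ij}\le\gamma_{ij}$. So $\gamma_{ij}=\alpha_{ij}>\theta_i$, and $V_{ij}\le\kappa\alpha_{ij}=\beta_{ij}$. If $\beta_{ij}>0$, then $\gamma_{ij}=\alpha_{ij}>0$, and continuity gives $F_{ij}(\gamma_{ij})=\rho_{ij}$. Hence $\rho_{ij}\beta_{ij}\le R_{ij}$.

\emph{Part (a).} If $\theta_i>0$, continuity gives $\sum_jF_{ij}(\gamma_{ij})=1/2$. Then
\[
\tau_i/2\le\kappa\sum_j\gamma_{ij}F_{ij}(\gamma_{ij})\le\sum_jR_{ij}.
\]
This proves $\sum_i\tau_i\le2R$.

If $R_{ij}>0$, let $z_{ij}>0$ attain the maximum in its definition. Otherwise let $z_{ij}=H+1$. In both cases $z_{ij}\ge\gamma_{ij}$. Consider the random price matrix $r_{ij}=z_{ij}\xi_{ij}$. By independence,
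\[
\PRev\ge\E[L(r)]\ge\sum_{i,j}z_{ij}F_{ij}(z_{ij})\prod_{\ell\ne j}\big(1-F_{i\ell}(z_{i\ell})\big)\prod_{k\ne i}\big(1-F_{kj}(z_{kj})\big).
\]
By part (c) and $\sum_k\rho_{kj}\le1/2$, each of the two products is at least $1/2$. Hence $\PRev\ge R/(4\kappa)$. \qed

\subsection{Proof of Lemma~\ref{lem:fee}}

We use Talagrand's two-point control inequality \cite[Theorem 3.1.1 with $q=2$]{Tal}. Let $t$ have independent coordinates, let $A$ be an event of positive probability, and define
\[
N(t)=\min_{t',t''\in A}\big|\{j:t_j\notin\{t'_j,t''_j\}\}\big|.
\]
Then $\E[2^{N(t)}]\le\Pr[A]^{-2}$.\footnote{As usual, expectations are taken in the completed probability space. The suprema in \eqref{eq:W} are universally measurable.}

Drop the index $i$ and take $A=\{t:W(t)\le e\}$. Then $\E[2^N]\le4$, so $\E[N]\le2$ by Jensen's inequality. Given $t$, choose $t',t''\in A$ attaining $N(t)$. Partition the items into a set $J'$ on which $t$ agrees with $t'$, a set $J''$ on which $t$ agrees with $t''$, and $N(t)$ further items.

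Let $b$ be any bid allowed for $t$ in \eqref{eq:W}. Its restrictions to $J'$ and $J''$ are allowed for $t'$ and $t''$ respectively, since $\hat v(\cdot,S)$ depends only on the coordinates in $S$. Restricting a bid does not change the outcome or the price of any item on which it is kept. If $b$ wins the set $S$, then
\[
\hat v(t,S)\le\hat v(t',S\cap J')+\hat v(t'',S\cap J'')+\tau N(t).
\]
Prices are nonnegative and add across items. Subtracting them, taking expectations over the opposing bids and reserves, and then taking the supremum over $b$ gives
\[
W(t)\le W(t')+W(t'')+\tau N(t)\le2e+\tau N(t).
\]
Hence $\E[W(t)]\le2e+2\tau$. \qed

\end{document}
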